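\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\PP}{\mathcal{B}}
\newcommand{\dmu}{\,{\rm d}\mu}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{An elementary proof of the Global Harnack Principle\\
and of convergence in relative error for the Fast Diffusion\\
Equation with Caffarelli-Kohn-Nirenberg weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
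We consider nonnegative integrable solutions of
$u_t=|x|^\gamma\mathrm{div}(|x|^{-\beta}\nabla u^m)$ on $\RR^d$, $d\ge3$, for $m_c<m<1$.
Bonforte and Simonov proved that such a solution lies between two Barenblatt solutions
(\emph{Global Harnack Principle}), and converges to one of them \emph{uniformly in relative
error}, if and only if its initial datum is nonzero and satisfies an integral tail condition.

We give a short proof of both characterizations in the whole range of parameters. From the
parabolic theory it uses only the $\LL^1$ contraction and scaling. Every estimate is made on
time integrals of $u^m$, which solve a Poisson equation, and is brought back to $u$ by
monotonicity in time. No De Giorgi or Moser iteration, weighted Sobolev inequality, parabolic
Harnack or H\"older estimate, or compactness argument is needed.
\end{abstract}

\noindent{\sc Keywords. }Fast diffusion; Power weights; Global Harnack Principle; Barenblatt
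solutions; Relative error.

\noindent{\sc Mathematics Subject Classification. }35B40, 35B45, 35K55, 35K67.

{\small\tableofcontents}

\section{Introduction and Main Results}

A nonnegative integrable solution of $u_t=\Delta u^m$, with $\frac{d-2}{d}<m<1$, approaches in
$\LL^1$ the Barenblatt solution of the same mass. This says little about the region where both
functions are small, and two finer questions arise, with or without weights in the equation:
\begin{center}
\textit{$Q_1$: Which solutions are bounded above and below by Barenblatt solutions?}\\[1mm]
\textit{$Q_2$: For which solutions does the ratio to the Barenblatt solution tend to $1$
uniformly in space?}
\end{center}
Bonforte and Simonov \cite{BS} showed that the two questions have the same answer: the datum must
have, outside large balls, no more mass than a multiple of the Barenblatt profile. Their proof is
built on the local regularity theory that they had developed in \cite{BS19}. The aim of this
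paper is to reach the same conclusions without that theory.

\subsection{The Setup and the statement of the Main Results}

We study the Cauchy problem
\begin{equation}\label{CP}\tag{CP}
\partial_tu=\op u^m\quad\mbox{in }(0,\infty)\times\RR^d,\qquad u(0)=u_0,\qquad\mbox{where}\quad
\op f:=|x|^\gamma\,\mathrm{div}\big(|x|^{-\beta}\nabla f\big),
\end{equation}
under the standing assumptions
\[
d\ge3,\qquad\gamma<d,\qquad\gamma-2<\beta\le\frac{d-2}{d}\,\gamma,\qquad
m_c:=\frac{d-2-\beta}{d-\gamma}<m<1 .
\]
It is convenient to set
\[
n=d-\gamma,\qquad\sigma=2+\beta-\gamma,\qquad p=\frac1{1-m},\qquad
\frac1\vartheta=\sigma-n(1-m).
\]
Then $pm=p-1$ and $p/\vartheta=\sigma p-n$, and the assumptions give
\begin{equation}\label{param}
0<\sigma\le\frac{2n}{d}<n<\sigma p .
\end{equation}
The operator $\op$ is symmetric with respect to ${\rm d}\mu=|x|^{-\gamma}{\rm d}x$. We write
$\LL^q_\gamma=\LL^q(\mu)$, with norm $\|\cdot\|_q$, and $\LL^1_{\gamma,+}$ for the nonnegative
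functions in $\LL^1_\gamma$. The mass of the datum is $M=\|u_0\|_1$. Distributions are always
taken on $\Omega=\RR^d\setminus\{0\}$, where the coefficients of $\op$ are smooth.

\medskip\noindent\textbf{The Barenblatt solutions. }The source-type solution of mass $M>0$ is
\begin{equation}\label{B}\tag{B}
\BB(t,x;M)=t^p\Big[b_0\big(t/M^{1-m}\big)^{\sigma\vartheta}+b_1|x|^\sigma\Big]^{-p},
\end{equation}
where $b_0,b_1>0$ depend on $d,m,\gamma,\beta$. Every positive multiple of
$\PP(x):=(1+|x|^\sigma)^{-p}$ is a time slice of such a solution. Indeed, with
$c_0=(b_0/b_1)^{p/(\sigma\vartheta)}$,
\begin{equation}\label{slice}
\BB(\tau,\cdot\,;c_0\tau^p)=(\tau/b_1)^p\,\PP\qquad\mbox{for all }\tau>0 .
\end{equation}

\noindent\textbf{The class of solutions. }We work in the well-posedness framework of
\cite[Section 1.1]{BS}, which comes from \cite[Section 2.2]{BDMN}. Each $u_0\in\LL^1_{\gamma,+}$
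determines one solution, and we use only the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=*,itemsep=1pt]
\item $u\in C([0,\infty);\LL^1_{\gamma,+})$, and $\op\int_a^bu^m\ds=u(b)-u(a)$ in distributions
for $0\le a<b$.
\item For two solutions, $t\mapsto\int(u(t)-v(t))_+\dmu$ is nonincreasing. In particular the
comparison principle and the $\LL^1_\gamma$ contraction hold.
\item If $u$ is a solution, so are $u(t+\tau,x)$ for $\tau>0$, and $k\,u(\lambda t,\ell x)$ for
$k,\lambda,\ell>0$ with $k^{1-m}\lambda=\ell^\sigma$. The functions $\BB(t+\tau,x;M)$, $\tau>0$,
are solutions.
\end{enumerate}
The invariances in (S3) follow from uniqueness, and (S2) carries all three properties from
bounded data to $\LL^1_{\gamma,+}$ by density. We assume no positivity or smoothness of $u$.
Inequalities for $u$ are proved at each time for almost every $x$, so they hold for every $x$
when $u$ is taken continuous, as it is in \cite{BS}.

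\medskip\noindent\textbf{The Tail Condition. }Let $\XX$ be the space of $f\in\LL^1_\gamma$ such that
\begin{equation}\label{TC}\tag{TC}
|f|_\XX:=\sup_{R>0}R^{\sigma p-n}\int_{|x|>R}|f|\dmu<\infty .
\end{equation}
It contains the Barenblatt profiles. The answers to $Q_1$ and $Q_2$ found in \cite{BS} are the
two theorems below.

\begin{thm}[Global Harnack Principle]\label{thm.ghp}
Let $u$ solve \eqref{CP} with $u_0\in\LL^1_{\gamma,+}$, and let $t_0>0$. There exist
$\underline\tau\in(0,t_0)$ and $\overline\tau,\underline M,\overline M>0$ such that
\begin{equation}\label{ghp}
\BB(t-\underline\tau,x;\underline M)\le u(t,x)\le\BB(t+\overline\tau,x;\overline M)
\qquad\mbox{for }t\ge t_0,\ x\in\RR^d,
\end{equation}
if and only if $u_0\in\XX\setminus\{0\}$. In that case the four constants can be chosen to depend
only on $t_0$, $M$, $|u_0|_\XX$ and $d,m,\gamma,\beta$.
\end{thm}

\begin{thm}[Uniform convergence in relative error]\label{thm.urec}
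Let $u$ solve \eqref{CP} with $u_0\in\LL^1_{\gamma,+}$ of mass $M$. Then
\begin{equation}\label{urec}
\lim_{t\to\infty}\Big\|\frac{u(t)}{\BB(t;M)}-1\Big\|_{\infty}=0
\end{equation}
if and only if $u_0\in\XX\setminus\{0\}$.
\end{thm}

\begin{rem}\rm
For $u_0=0$ the quotient in \eqref{urec} is undefined, and \eqref{urec} is understood to fail. The
paper \cite{BS} also expresses the constants of \eqref{ghp} through those of \cite{BS19}, and goes
on to study rates of convergence and data outside $\XX$. We do not revisit these complements.
\end{rem}

\subsection{Earlier proofs and the present method}

Without weights, V\'azquez \cite{V03} proved \eqref{urec} for data with
$u_0\lesssim|x|^{-2/(1-m)}$ and proposed an integral version of this hypothesis. Bonforte and
V\'azquez \cite{BV06} obtained \eqref{ghp} under the pointwise hypothesis. The proof of the sharp
weighted results in \cite{BS} has four substantial inputs. Three come from \cite{BS19}: a local
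smoothing effect, proved by Moser iteration; a local lower bound, which is the main technical
result of that paper; and H\"older estimates for linear parabolic equations with weights. The
fourth is convergence in $\LL^1_\gamma$, for which \cite{BS} refers to the four-step compactness
method of \cite{V03}. The later proofs in \cite{BDNS1,BDNS2} make the convergence quantitative for
$m$ close to $1$, and also rely on local parabolic estimates and H\"older regularity.

\medskip\noindent\textbf{What replaces these inputs. }The smoothing effect and the H\"older estimates
are both replaced by a single mean value inequality for $\op$, Lemma \ref{lem.lin}(iii). The local
lower bound is replaced by an explicit barrier for an elliptic inequality, Proposition
\ref{prop.lower}. The compactness method is replaced by a direct estimate, Proposition
\ref{prop.L1}: for a dense set of pairs of solutions with equal mass,
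\[
\int_1^\infty\|u(t)-v(t)\|_1^2\,\frac{{\rm d}t}{t}<\infty .
\]
The origin, where the weights degenerate, needs no regularity theory. It is negligible for the
maximum principle because $|x|^{\sigma-n}$ is $\op$-harmonic and unbounded there.

\medskip\noindent\textbf{Ideas taken from earlier work. }The monotonicity in time is due to B\'enilan
and Crandall \cite{BC}. Combining it with the time-integrated equation to bound $u$ pointwise is
the Green function method of Bonforte and V\'azquez \cite{BV15}, adapted to $m<1$ in \cite{BII};
Bonforte and Figalli \cite[Section 4]{BF} use it on bounded domains to pass from integral to
uniform convergence. We use a local version in which no Green function appears. Lemma
\ref{lem.tail} is the estimate of Herrero and Pierre \cite[Lemma 3.1]{HP} in the exterior form of
\cite{BS}. We reprove it and deduce the necessity of \eqref{TC} as \cite{BS} does. The splitting
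into an inner and an outer region in Section \ref{ssec.urec} also follows \cite{V03,BS}. Kato's
inequality is applied to time integrals of two solutions in \cite{HP,DS}, and the link between
the Liouville property and loss of memory in $\LL^1$ is classical for Markov processes \cite{De}.
We know of no earlier appearance of the estimate in Proposition \ref{prop.L1}.

\medskip\noindent\textbf{Organization of the paper. }Section \ref{sec.L1} contains what holds for all
integrable data. Section \ref{sec.X} treats data in $\XX$ and proves the two theorems. The linear
facts about $\op$ are proved in the Appendix.

\medskip\noindent\textbf{Notations. }The letter $C$ denotes positive constants that depend only on
$d,m,\gamma,\beta$, and $a\asymp b$ means $a\le Cb$ and $b\le Ca$. We write $f_\pm=\max\{\pm f,0\}$,
and $\chi_E$ for the indicator function of $E$.

\section{Initial Data in $\LL^1_{\gamma,+}$}\label{sec.L1}

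\subsection{The linear tools}

On powers, the operator acts by
\begin{equation}\label{powers}
\op|x|^a=a\,(a+n-\sigma)\,|x|^{a-\sigma}.
\end{equation}
Fix a smooth $\zeta:\RR^d\to[0,1]$ equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$, and let
$\eta_R(x)=\zeta(x/R)^{2p}$. Since $2p-2=2pm$,
\begin{equation}\label{cutoff}
|\op\eta_R|\le CR^{-\sigma}\eta_R^m\,\chi_{\{R\le|x|\le2R\}},\qquad
\|\op\eta_R\|_1\le CR^{n-\sigma},\qquad\|\op\eta_R\|_p\le CR^{-1/\vartheta}.
\end{equation}
We call $Z$ \emph{admissible} if $Z\in\LL^\infty\cap\LL^{1/m}_\gamma$ and $\op Z\in\LL^\infty$. By
interior elliptic regularity, such a function belongs to $W^{2,q}_{\rm loc}(\Omega)$ for all
$q<\infty$, and we take it continuous on $\Omega$.

\begin{lem}\label{lem.lin}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*,itemsep=2pt]
\item {\rm(Maximum principle)} Let $D\subset\Omega$ be open, and let
$h\in C(\Omega)\cap W^{2,d}_{\rm loc}(D)$ be bounded on $D$ with $\op h\ge0$ in $D$. If $h\le0$ on
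$\partial D\cap\Omega$ and $h_+(x)\to0$ as $|x|\to\infty$ in $D$, then $h\le0$ in $D$.
\item {\rm(Positivity)} Let $Z\ge0$ be admissible with $\op Z\le KZ$. On every annulus
$\mathcal A=\{1/R\le|x|\le R\}$, $R>1$, we have $\min_{\mathcal A}Z\ge c\int_{\mathcal A}Z\dmu$,
with $c>0$ depending only on $K,R,d,\gamma,\beta$.
\item {\rm(Mean value inequality)} Let $Z$ be admissible, $x\in\Omega$, $r>0$ and
$E=\{y\in\Omega:2|y|>|x|-r\}$. Then
\begin{equation}\label{mv}
Z(x)\le C\,r^{-nm}\,\|Z\chi_E\|_{1/m}+C\,r^\sigma\sup_E\,(\op Z)_- .
\end{equation}
\item {\rm(No flux)} If $Z$ is admissible and $\op Z\in\LL^1_\gamma$, then $\int\op Z\dmu=0$ and
$\int_{\{Z>0\}}\op Z\dmu\le0$.
\item {\rm(Density)} The functions $\op\varphi$, $\varphi\in C_c^\infty(\Omega)$, are dense in
$\{f\in\LL^1_\gamma:\int f\dmu=0\}$.
\end{enumerate}
\end{lem}

\subsection{Time averages, mass and tails}

For $\lambda\ge1$, the solution $\lambda^{-p}u(\lambda t,x)$ starts below $u_0$, so it stays below
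$u$. This is the B\'enilan-Crandall inequality:
\begin{equation}\label{BC}
t\mapsto t^{-p}u(t,x)\quad\mbox{is nonincreasing.}
\end{equation}
We may assume \eqref{BC} for every $x$. To do so, replace $t^{-p}u(t,x)$ by the infimum of its
values at earlier positive rational times; by (S1) this changes each $u(t)$ only on a null set.
For $0<a<b$, (S1) and \eqref{BC} give
\begin{equation}\label{avg}
[u]_a^b:=\frac1{b-a}\int_a^bu^m\ds,\qquad
\op[u]_a^b=\frac{u(b)-u(a)}{b-a},\qquad
\Big(\frac ab\Big)^{pm}u(b)^m\le[u]_a^b\le\Big(\frac ba\Big)^{pm}u(a)^m .
\end{equation}
The average $[u]_a^b$ is admissible whenever $u$ is bounded on the time interval $[a,b]$.

If $u_0$ is bounded with compact support, \eqref{slice} and comparison place $u$ below some
$\BB(t+\tau;M')$, so $u$ is bounded. Lemma \ref{lem.lin}(iv), applied to $\int_0^tu^m\ds$, then shows
that $\|u(t)\|_1=M$. By density, \emph{mass is conserved} for all data in $\LL^1_{\gamma,+}$.

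\begin{lem}[Propagation of tails]\label{lem.tail}
Every solution satisfies $|u(t)|_\XX\le C\big(|u(s)|_\XX+|t-s|^p\big)$ for all $s,t\ge0$.
\end{lem}
\noindent\textbf{Proof. }Let $Y(t)=\int u(t)\eta_R\dmu$. Test (S1) with $\eta_R-\eta_L$ and let
$L\to\infty$. The term containing $\op\eta_L$ vanishes by \eqref{cutoff}, since $1/m$ and $p$ are
conjugate exponents. Thus $Y'=\int u^m\op\eta_R\dmu$, and H\"older's inequality gives
\[
|Y'|\le CR^{-\sigma}\int_{|x|\le2R}(u\eta_R)^m\dmu\le CR^{-1/\vartheta}\,Y^m .
\]
Hence $Y(t)^{1-m}\le Y(s)^{1-m}+C|t-s|R^{-1/\vartheta}$, and so
\[
\int_{|x|>2R}u(t)\dmu\le C\int_{|x|>R}u(s)\dmu+C|t-s|^pR^{n-\sigma p}.
\]
Multiply by $R^{\sigma p-n}$ and take the supremum over $R$.\qed

\subsection{Convergence in $\LL^1_\gamma$}

\begin{prop}\label{prop.L1}
If $u$ and $v$ are solutions with the same mass, then $\|u(t)-v(t)\|_1\to0$ as $t\to\infty$.
\end{prop}
\noindent\textbf{Proof. }\textit{Reduction to a dense set of pairs. }By Lemma \ref{lem.lin}(v), choose
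$\varphi\in C_c^\infty(\Omega)$ with $\op\varphi$ close to $u_0-v_0$ in $\LL^1_\gamma$. Choose also a
bounded $w\ge0$ with compact support, close to $\min\{u_0,v_0\}$. Then $w+(\op\varphi)_+$ and
$w+(\op\varphi)_-$ have equal mass and are close to $u_0$ and $v_0$. By the contraction property it
suffices to treat these data. So we assume that $u$ and $v$ are bounded, have mass $M$, and satisfy
$u_0-v_0=\op\varphi$. The function
\[
Z(t)=\varphi+\int_0^t(u^m-v^m)\ds
\]
is then admissible, with $\op Z(t)=u(t)-v(t)$. Lemma \ref{lem.lin}(iv) gives
\begin{equation}\label{sign}
\int_{\{Z(t)>0\}}\big(u(t)-v(t)\big)\dmu\le0\qquad\mbox{for all }t>0 .
\end{equation}

\noindent\textit{The main estimate. }Fix $x$ and $T>1$. By \eqref{BC}, the function
$a(t)=v(t,x)^{1-m}/t\ge0$ is nonincreasing. An integration by parts in $t$ therefore gives
$\int_1^Ta\,\partial_tZ_+\dt\ge-a(1)Z_+(1)$. We have $\partial_tZ_+=\chi_{\{Z>0\}}(u^m-v^m)$ almost
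everywhere, and
\[
v^{1-m}(u^m-v^m)=m(u-v)-\Gamma,\qquad\mbox{where}\quad\Gamma:=mu+(1-m)v-u^mv^{1-m}.
\]
Consequently, for almost every $x$,
\[
\int_1^T\chi_{\{Z>0\}}\,\Gamma\,\frac{{\rm d}t}t\le
v(1)^{1-m}Z_+(1)+m\int_1^T\chi_{\{Z>0\}}\,(u-v)\,\frac{{\rm d}t}t .
\]
Integrate with respect to $\mu$. The last term contributes a nonpositive amount by \eqref{sign}, and
the preceding one at most $M^{1-m}\|Z(1)\|_{1/m}$ by H\"older's inequality. Moreover
$\Gamma\ge\kappa(\sqrt u-\sqrt v)^2$ with $\kappa=\min\{m,1-m\}$. For $m\le1/2$ this is the
arithmetic-geometric mean inequality $u^mv^{1-m}\le2m\sqrt{uv}+(1-2m)v$, and the other case is
symmetric. Hence
\[
\kappa\int_1^\infty\!\!\int_{\{Z(t)>0\}}\big(\sqrt u-\sqrt v\big)^2\dmu\,\frac{{\rm d}t}t
\le M^{1-m}\|Z(1)\|_{1/m}<\infty .
\]

\noindent\textit{Conclusion. }Exchanging $u$ and $v$ gives the same bound on $\{Z<0\}$. Almost
everywhere on $\{Z=0\}$ we have $\partial_tZ=0$, that is, $u=v$. Since
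$\|u-v\|_1^2\le4M\|\sqrt u-\sqrt v\|_2^2$ by the Cauchy-Schwarz inequality, we obtain
$\int_1^\infty\|u(t)-v(t)\|_1^2\,{\rm d}t/t<\infty$. The function $\|u(t)-v(t)\|_1$ is nonincreasing,
so it tends to zero.\qed

\section{Initial Data in $\XX$. Two-sided bounds and convergence in relative error}\label{sec.X}

By \eqref{slice} and comparison, \eqref{ghp} will follow once $u$ is bounded above and below by
multiples of $\PP$ at a single small time. Throughout this section we put $A=1+M+|u_0|_\XX$.

\subsection{The upper bound}

\begin{prop}\label{prop.upper}
If $0\le u_0\in\XX$, then $u(t)\le C\,A^{\sigma\vartheta}\,t^{-n\vartheta}\,\PP$ for $0<t\le1$.
\end{prop}
\noindent\textbf{Proof. }Truncating $u_0$ does not increase $A$, so by the contraction property we may
assume that $u_0$ is bounded with compact support. Then $u$ lies below some $\BB(t+\tau;M')$, and
\[
Q:=\sup_{0<t\le1}t^{n\vartheta}\,\|u(t)/\PP\|_\infty<\infty .
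\]
Mass conservation and Lemma \ref{lem.tail} give
\begin{equation}\label{tails}
\int_{|y|>R}u(s)\dmu\le CA\,(1+R)^{n-\sigma p}\qquad\mbox{for }R\ge0,\ 0\le s\le1 .
\end{equation}
Fix $t\in(0,1]$, $x\in\Omega$ and $\varepsilon\in(0,\frac12]$. We apply \eqref{mv} to
$W=[u]_{t/2}^{t}$ with $r=\varepsilon t^\vartheta(1+|x|)$. On the set $E$ we have
$1+|y|\ge(1+|x|)/4$. Since $\PP(x)\asymp(1+|x|)^{-\sigma p}$, it follows from \eqref{tails} and from
$-\op W\le2u(t/2)/t$ that
\[
\|W\chi_E\|_{1/m}\le CA^m(1+|x|)^{nm}\,\PP(x)^m,\qquad
\sup_E\,(\op W)_-\le CQ\,t^{-1-n\vartheta}\,\PP(x).
\]
Now $(1+|x|)^\sigma\PP\le C\PP^m$ and $\sigma\vartheta-1-n\vartheta=-nm\vartheta$. Hence \eqref{avg}
and \eqref{mv} yield
\[
u(t,x)^m\le2^{pm}\,W(x)\le C_1\big(\varepsilon^{-nm}A^m+\varepsilon^\sigma Q\big)\,
t^{-nm\vartheta}\,\PP(x)^m
\]
for almost every $x$, with $C_1=C_1(d,m,\gamma,\beta)$. In other words,
\[
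Q^m\le C_1\big(\varepsilon^{-nm}A^m+\varepsilon^\sigma Q\big)\qquad\mbox{for all }
\varepsilon\in(0,\tfrac12].
\]
If $2C_1Q^{1-m}<2^\sigma$, then $Q\le C$ and we are done. Otherwise take
$\varepsilon=(2C_1Q^{1-m})^{-1/\sigma}\le\frac12$, so that $C_1\varepsilon^\sigma Q=Q^m/2$. We find
$Q\le C\varepsilon^{-n}A\le CQ^{n(1-m)/\sigma}A$. As $1-n(1-m)/\sigma=1/(\sigma\vartheta)>0$, this
gives $Q\le CA^{\sigma\vartheta}$.\qed

\subsection{The lower bound and proof of Theorem \ref{thm.ghp}}

\begin{prop}\label{prop.lower}
If $0\le u_0\in\XX\setminus\{0\}$ and $0<t\le\frac12$, then $u(t)\ge k\,\PP$, where $k>0$ depends only
on $t$, $M$, $A$ and $d,m,\gamma,\beta$.
\end{prop}
\noindent\textbf{Proof. }All constants in this proof have the dependence stated for $k$. Let
$W=[u]_t^{2t}$. By Proposition \ref{prop.upper}, $W$ is admissible and $W^{1/m}\le K\PP\le K$ for some
$K$. By \eqref{avg} we have $u(2t)\le2^pW^{1/m}$, so that
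\begin{equation}\label{super}
\op W\le\frac{2^p}{t}\,W^{1/m}\qquad\mbox{and}\qquad\int W^{1/m}\dmu\ge2^{-p}M .
\end{equation}

\noindent\textit{On the unit sphere. }Choose an annulus $\mathcal A=\{1/R\le|x|\le R\}$ outside which
$K\PP$ has mass at most $2^{-p-1}M$. Then
$\int_{\mathcal A}W\dmu\ge K^{m-1}\int_{\mathcal A}W^{1/m}\dmu\ge2^{-p-1}K^{m-1}M$. Since
$\op W\le2^pt^{-1}K^{1-m}W$, Lemma \ref{lem.lin}(ii) gives $W\ge c_1>0$ on $\{|x|=1\}$.

\smallskip\noindent\textit{Off the unit sphere. }Define
\[
\psi(x)=1+|x|^\sigma\quad\mbox{for }|x|\le1,\qquad\psi(x)=2|x|^{-\sigma pm}\quad\mbox{for }|x|\ge1 .
\]
This function is continuous and $\psi\ge\PP^m$. By \eqref{powers}, $\op\psi$ equals $\sigma n$ for
$|x|<1$ and $2\sigma pm(\sigma p-n)|x|^{-\sigma p}$ for $|x|>1$. So $\op\psi\ge c_2\psi^{1/m}$ for
$|x|\neq1$, with $c_2>0$. Since $1/m>1$, we can choose $\theta>0$ with $2\theta\le c_1$ and
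$2^pt^{-1}\theta^{1/m}\le c_2\theta$. The open set $D=\{x\in\Omega:\theta\psi>W\}$ then misses the unit
sphere, and by \eqref{super}
\[
\op(\theta\psi-W)\ge\frac{2^p}{t}\Big((\theta\psi)^{1/m}-W^{1/m}\Big)\ge0\qquad\mbox{in }D .
\]
Lemma \ref{lem.lin}(i) shows that $D$ is empty. Therefore
$2^{pm}u(t)^m\ge W\ge\theta\psi\ge\theta\PP^m$.\qed

\noindent\textbf{Proof of Theorem \ref{thm.ghp}. }Let $u_0\in\XX\setminus\{0\}$ and
$t_1=\min\{t_0,\frac12\}$. By Propositions \ref{prop.upper} and \ref{prop.lower}, there are
$0<\tau_1<t_1<\tau_2$, with the stated dependence, such that
\[
(\tau_1/b_1)^p\,\PP\le u(t_1)\le(\tau_2/b_1)^p\,\PP .
\]
By \eqref{slice} and comparison, \eqref{ghp} holds with $\underline\tau=t_1-\tau_1$,
$\overline\tau=\tau_2-t_1$, $\underline M=c_0\tau_1^p$ and $\overline M=c_0\tau_2^p$.

Conversely, the lower bound in \eqref{ghp} excludes $u_0=0$. The upper bound gives $u(t_0)\in\XX$,
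and then $u_0\in\XX$ by Lemma \ref{lem.tail}.\qed

\subsection{Proof of Theorem \ref{thm.urec}}\label{ssec.urec}

\noindent\textit{Necessity. }If \eqref{urec} holds, then $M>0$ and $u(t)\le2\BB(t;M)$ for some $t$. So
$u(t)\in\XX$, and $u_0\in\XX$ by Lemma \ref{lem.tail}.

\smallskip\noindent\textit{Sufficiency: rescaling. }Let $u_0\in\XX\setminus\{0\}$ and $v(t)=\BB(t;M)$.
The scaling $u_\lambda(t,x)=\lambda^{n\vartheta}u(\lambda t,\lambda^\vartheta x)$ maps solutions to
solutions, preserves the $\LL^1_\gamma$ norm, and leaves each function \eqref{B} unchanged. Hence
\eqref{urec} says that $u_\lambda(1)/v(1)\to1$ uniformly as $\lambda\to\infty$. Theorem \ref{thm.ghp}
with $t_0=1$ gives, for $\lambda\ge2$ and $t\ge\frac12$,
\begin{equation}\label{ghp.scaled}
\BB(t-\underline\tau/\lambda;\underline M)\le u_\lambda(t)\le\BB(t+\overline\tau/\lambda;\overline M).
\end{equation}
In particular $u_\lambda$ and $v$ are bounded for $t\ge\frac12$ by a constant $K$ independent of
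$\lambda$. Proposition \ref{prop.L1}, applied to $u(1+t)$ and $v(1+t)$, gives
\[
\delta_\lambda:=\sup_{t\ge1/2}\|u_\lambda(t)-v(t)\|_1=\sup_{t\ge\lambda/2}\|u(t)-v(t)\|_1
\xrightarrow[\lambda\to\infty]{}0 .
\]

\noindent\textit{The inner region. }Fix $\frac12\le a<b$ and let $Z=[u_\lambda]_a^b-[v]_a^b$. Then
$|\op Z|\le2K/(b-a)$, and $\|Z\|_{1/m}\le\delta_\lambda^m$ because
$|u_\lambda^m-v^m|\le|u_\lambda-v|^m$. Applying \eqref{mv} to $\pm Z$, we get
\[
\|Z\|_\infty\le C\,r^{-nm}\,\delta_\lambda^m+\frac{CK}{b-a}\,r^\sigma\qquad\mbox{for all }r>0 .
\]
Letting $\lambda\to\infty$ and then $r\to0$ shows that $[u_\lambda]_a^b\to[v]_a^b$ uniformly. For
$0<h<\frac12$, \eqref{avg} gives
\[
(1+h)^{-pm}\,[u_\lambda]_1^{1+h}\le u_\lambda(1)^m\le(1-h)^{-pm}\,[u_\lambda]_{1-h}^{1}.
\]
If we let $\lambda\to\infty$ and then $h\to0$, both bounds tend uniformly to $v(1)^m$. So
$u_\lambda(1)\to v(1)$ uniformly on $\RR^d$, and $u_\lambda(1)/v(1)\to1$ uniformly on every ball.

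\smallskip\noindent\textit{The outer region. }By \eqref{B}, for any $M'>0$ the ratio
$\BB(s,x;M')/v(1,x)$ tends to $1$ as $(s,|x|)\to(1,\infty)$. Given $\varepsilon>0$, \eqref{ghp.scaled}
therefore provides $R$ such that $|u_\lambda(1,x)/v(1,x)-1|\le\varepsilon$ for $|x|\ge R$ and all large
$\lambda$. Together with the inner estimate on $\{|x|\le R\}$, this proves \eqref{urec}.\qed

\section{Appendix}

\subsection{Local facts away from the origin}

With $c_\beta=\frac\beta2\big(\frac\beta2+2-d\big)$, a direct computation gives
\begin{equation}\label{conj}
\op Z=|x|^{\gamma-\beta/2}\big(\Delta-c_\beta|x|^{-2}\big)\big(|x|^{-\beta/2}Z\big)
\qquad\mbox{in }\Omega .
\end{equation}
For admissible $Z$, the interior regularity used above thus reduces to that of the Laplacian. So
does Kato's inequality \cite{Ka},
\begin{equation}\label{kato}
\op Z_+\ge\chi_{\{Z>0\}}\,\op Z\qquad\mbox{in distributions on }\Omega .
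\end{equation}
We also need the usual local bound on balls $B=B_\varrho(x)$ with $0<\varrho\le|x|/2$, where both
weights are comparable to constants:
\begin{equation}\label{local}
Z(x)\le\frac{C}{\mu(B)}\int_BZ_+\dmu+C\varrho^2|x|^{\beta-\gamma}\sup_B\,(\op Z)_- .
\end{equation}
This is a textbook estimate, see \cite[Theorem 9.20]{GT}, and here it follows from the mean value
property by the standard device of adding a variable. Put $f=|y|^{-\beta/2}Z_+$ and
$a=\varrho^2|x|^{\beta/2-\gamma}\sup_B(\op Z)_-$. By \eqref{conj} and \eqref{kato},
$\Delta f\ge-\nu^2(f+a)$ in $B$ with $\nu=C/\varrho$. So $(f(y)+a)\cosh(\nu s)$ is subharmonic in
$(y,s)\in B\times\RR$. Its mean value inequality on the ball of radius $\varrho$ centered at $(x,0)$
gives \eqref{local}.

\subsection{Proof of Lemma \ref{lem.lin}}

\noindent\textit{(i) }By \eqref{powers}, $h_\varepsilon=h-\varepsilon(1+|x|^{\sigma-n})$ satisfies
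$\op h_\varepsilon\ge0$ in $D$. As $\sigma<n$, we have $h_\varepsilon\le0$ on the boundary of
$D\cap\{\delta<|x|<1/\delta\}$ for all small $\delta$. The classical weak maximum principle
\cite[Theorem 9.1]{GT} gives $h_\varepsilon\le0$ in this set. Let $\delta\to0$, then $\varepsilon\to0$.

\smallskip\noindent\textit{(ii) }This is the weak Harnack inequality \cite[Theorem 8.18]{GT}, applied
along a chain of balls in $\Omega$. It too has a direct proof. By \eqref{conj},
$f=|y|^{-\beta/2}Z$ satisfies $\Delta f\le\nu^2f$ in $\{1/(2R)<|y|<2R\}$, for some $\nu>0$ depending on
$K,R,d,\gamma,\beta$. So $f(y)\cos(\nu s)$ is superharmonic for $|s|<1/\nu$. The mean value inequality
gives $f(x)\ge c\int_{B_\varrho(x)}f\,{\rm d}y$ for all $x\in\mathcal A$, with $c,\varrho>0$ of the same
dependence. Since $\mathcal A$ is compact and connected, finitely many applications of this bound
prove the claim.

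\smallskip\noindent\textit{(iii) }Let $F=\sup_E(\op Z)_-$. Suppose first that $|x|\ge r$, and take
$\varrho=\frac12|x|\,(r/|x|)^{\sigma/2}\le|x|/2$. Then $B=B_\varrho(x)\subset E$ and
$\varrho^2|x|^{\beta-\gamma}=r^\sigma/4$. Since $d\sigma/2\le n$ by \eqref{param},
\[
\mu(B)\asymp\varrho^d|x|^{-\gamma}\asymp|x|^n\,(r/|x|)^{d\sigma/2}\ge r^n .
\]
Now \eqref{mv} follows from \eqref{local} and H\"older's inequality.

If $|x|<r$, then $E=\Omega$. By \eqref{powers}, $\op\big(Z+F|y|^\sigma/(\sigma n)\big)\ge0$. Part (i), on
the punctured ball of radius $r$, gives $Z(x)\le\max_{|y|=r}Z+Fr^\sigma/(\sigma n)$. The maximum is
bounded by the first case.

\smallskip\noindent\textit{(iv) }For $R\ge2r$, test \eqref{kato} with $\eta_r-\eta_R\ge0$. By \eqref{cutoff},
\[
\int_{\{Z>0\}}(\eta_r-\eta_R)\,\op Z\dmu\le\int Z_+\,\op(\eta_r-\eta_R)\dmu
\le C\|Z\|_\infty\,r^{n-\sigma}+C\|Z\|_{1/m}\,R^{-1/\vartheta}.
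\]
The right-hand side also bounds $\big|\int(\eta_r-\eta_R)\op Z\dmu\big|$. Let $r\to0$ and $R\to\infty$.

\smallskip\noindent\textit{(v) }By the Hahn-Banach theorem, it suffices to show that every bounded $H$
with $\op H=0$ in $\Omega$ is constant. Let $Y$ be a spherical harmonic of degree $\ell$. The bounded
function $h(r)=\int_{\mathbb S^{d-1}}H(r\omega)Y(\omega)\,{\rm d}\omega$ solves
\[
r^2h''+(d-1-\beta)\,r\,h'=\ell(\ell+d-2)\,h\qquad\mbox{on }(0,\infty).
\]
So $h$ is a combination of $r^{\alpha_+}$ and $r^{\alpha_-}$, where $\alpha_\pm$ are the roots of
$\alpha(\alpha+n-\sigma)=\ell(\ell+d-2)$. For $\ell\ge1$ we have $\alpha_-<0<\alpha_+$, and boundedness
forces $h=0$. For $\ell=0$ the roots are $0$ and $\sigma-n<0$, and $h$ is constant. Hence $H$ is
constant.\qed

\end{document}
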